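\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Mbar}{\overline{M}_{0,n}}
\newcommand{\Fbar}{\overline{F}}

\begin{document}

\title{Linear statistics of mixtures of trees are\\ constrained only by sets of leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
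We give a min--max formula for the dimension of every rational linear image
of the space of sums of $t\geq 2$ tree metrics. It decides which distances,
or which weights of three-leaf subtrees, can be prescribed freely. The formula
comes from a structure theorem for the tropical Grassmannian $\G_{2,n}$: every
loss of dimension is caused by sets of leaves, together with independent blocks
that lose exactly one dimension each.
\end{abstract}

\section{Introduction.}

The tropical Grassmannian $\G_{2,n}$ is the space of phylogenetic trees with
$n$ leaves \cite{SS}. Answering a question of Pachter and Speyer \cite{PS},
Iriarte Giraldo \cite{Ir} proved that the weights of the $m$-leaf subtrees of
a tree form a point of $\G_{m,n}$, and so satisfy all tropical Pl\"ucker
relations. We study the complementary problem: which measurements of a tree
satisfy no relation at all, and what causes the relations among the others?
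For pairwise distances in one tree, the first part has the following answer.

\begin{theorem}[Bernstein \cite{Be}]\label{th:bern}
The distances along the edges of a graph on $\{1,\dots,n\}$ can be completed to
a tree metric, whatever their values, if and only if the graph has an acyclic
orientation with no alternating closed trail.
\end{theorem}

This criterion certifies independence, but it does not exhibit the obstruction
when independence fails. It also leaves out other measurements. The weight of a
three-leaf subtree is $\frac12(d_{ij}+d_{ik}+d_{jk})$, and the entries of the
weighted $m$-dissimilarity vector of \cite{CGMS} are linear in the distances as
well. Finally, distances averaged over several genes come from a sum of tree
metrics, which we call a \emph{mixture}.

Call a rational linear form in the distances $d_{ij}$ a \emph{statistic}. For a
$\Q$-vector space $A$ of statistics, let $\rho_t(A)$ be the dimension of the
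set of values that $A$ takes on mixtures of $t$ trees, and put $\rho=\rho_1$.

\begin{question}\label{q:main}
What is $\rho_t(A)$, and what makes it smaller than $\dim A$?
\end{question}

One cause is evident. For a set $W$ of at least four leaves, let $\Lambda_W$ be
the span of the four-point differences $d_{ab}+d_{cd}-d_{ac}-d_{bd}$ with
distinct $a,b,c,d\in W$. These statistics see only the internal edges of the
subtree on $W$, of which there are at most $|W|-3$. For a possibly empty family
$\W$ of such sets put $\Lambda_\W=\sum_{W\in\W}\Lambda_W$. Then $\rho_t(A)$ is
at most
\[
\beta_t(A)=\min_{\W}\Big\{\dim A-\dim(A\cap\Lambda_\W)
+t\sum_{W\in\W}(|W|-3)\Big\}.
\]
For mixtures there is no other cause.

\begin{theorem}\label{th:mix}
For every $t\geq2$ and every space $A$ of statistics, $\rho_t(A)=\beta_t(A)$.
In particular, every real linear assignment of values to $A$ is attained by a
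mixture of $t$ trees if and only if
\[
\dim(A\cap\Lambda_\W)\leq t\sum_{W\in\W}(|W|-3)\qquad\text{for all }\W.
\]
\end{theorem}

For a single tree there are further causes, and our main result gives their
structure. Put $\Lambda=\Lambda_{\{1,\dots,n\}}$. A subspace
$U\subseteq\Lambda$ is \emph{closed} if $\rho(U+\Q u)>\rho(U)$ for all
$u\in\Lambda\setminus U$. It is \emph{cyclic} if $\rho(U')=\rho(U)$ for every
hyperplane $U'$ of $U$. A \emph{body} of $U$ is a maximal set $W$ with
$|W|\geq4$ and $\Lambda_W\subseteq U$.

\begin{theorem}\label{th:str}
Let $U\subseteq\Lambda$ be closed and cyclic, let $\W$ be its family of bodies,
and put $B=\Lambda_\W$. Then $B=\bigoplus_{W\in\W}\Lambda_W$ and
$\rho(B)=\sum_{W\in\W}(|W|-3)$. Moreover, there are $\nu\geq0$ subspaces
$C_1,\dots,C_\nu$ between $B$ and $U$, the \emph{blocks}, and integers
$m_j\geq2$, such that
\[
U/B=\bigoplus_{j}C_j/B,\qquad \dim C_j/B=m_j+1,\qquad \rho(C_j)=\rho(B)+m_j,
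\]
and $\rho(U)=\rho(B)+m_1+\dots+m_\nu$.
\end{theorem}

Each block loses exactly one dimension, as an odd component does in the
Tutte--Berge formula for matchings. This accounts for all linear images of
$\G_{2,n}$.

\begin{theorem}\label{th:one}
For every space $A$ of statistics,
\[
\rho(A)=\min_U\Big\{\dim A-\dim(A\cap U)+\sum_{W\in\W}(|W|-3)+\sum_j m_j\Big\},
\]
where $U$ runs over the closed cyclic subspaces, and $\W$ and $m_j$ are as in
Theorem~\ref{th:str}. Furthermore $\frac23\beta_1(A)\leq\rho(A)\leq\beta_1(A)$.
The constant $\frac23$ is best possible, and blocks with every value
$m_j\geq 2$ occur.
\end{theorem}

In the language of Cohen, Denham, Falk and Varchenko \cite{CDFV}, the spaces
$A\subseteq\Lambda$ with $\rho(A)<\dim A$ are the rational singular subspaces
of the braid arrangement, and $\rho(A)$ is their rank. That paper tests for
singularity by running through all nested sets. Singular subspaces of rank one
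are described by the multinets of Falk and Yuzvinsky \cite{FY}. When $t=1$ and
$A$ is spanned by four-point differences, independence is decided by a
Hall-type condition of Jord\'an and Kaszanitzky \cite{JK}; see also
\cite{BELL}. Theorem~\ref{th:str} applies in every rank and to all exponents.

The proof takes place on the moduli space $M_{0,n}$, where a statistic becomes
a monomial in cross-ratios. Its main step is Proposition~\ref{pr:hess}, which
shows that the boundary of a single fiber of a monomial map determines the
whole second fundamental form of the image.

\section{Definitions.}

\subsection{Trees and Cross-Ratios.}

Let $n\geq 4$. As in \cite{Be}, a \emph{tree metric} is the vector $(d_{ij})$ of
path lengths in a tree with leaves $1,\dots,n$, whose internal edges have
positive weights and whose pendant edges have arbitrary real weights. Up to a
sign convention, these vectors form $\G_{2,n}$ \cite{SS}.

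We write a statistic as $u=\sum_{i<j}u_{ij}d_{ij}$, with $u_{ji}=u_{ij}$ and
$u_{ii}=0$. The space $\Lambda_W$ consists of the $u$ that are supported on $W$
and have all row sums $\sum_ju_{ij}$ equal to zero. Its dimension is
$|W|(|W|-3)/2$. In particular, $\Lambda$ is the space of statistics that do not
depend on the pendant weights. Since those weights are free,
\[
\rho_t(A)=\dim A-\dim(A\cap\Lambda)+\rho_t(A\cap\Lambda),
\]
and the same identity holds for $\beta_t$. So we may assume from now on that
all spaces of statistics lie in $\Lambda$.

Let $M_{0,n}$ be the space of $n$ distinct points $x_1,\dots,x_n$ of
$\mathbb P^1(\C)$ modulo M\"obius transformations. An integral $u\in\Lambda$
defines a nowhere vanishing function
$\Phi_u=\prod_{i<j}(x_i-x_j)^{u_{ij}}$ on $M_{0,n}$. Four-point differences
give cross-ratios, up to sign.

\begin{definition}
For $U\subseteq\Lambda$, let $\mathbb T_U$ be the torus whose characters are
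the integral vectors of $U$. Let $\varphi_U:M_{0,n}\to\mathbb T_U$ be the map
given by the functions $\Phi_u$, and let $Y_U$ be the closure of its image.
\end{definition}

Tropicalization commutes with products and monomial maps, and it preserves
dimension \cite[Chapter 3]{MS}. Hence the set of values of $U$ on mixtures of
$t$ trees is, up to sign, the tropicalization of the closure of the $t$-fold
product $Y_U\cdots Y_U$ in $\mathbb T_U$. We record the consequences.
\begin{itemize}
\item $\rho_t(U)$ is the dimension of this product. If $\rho_t(U)=\dim U$, then
all real values are attained.
\item $U$ is closed if and only if it contains every integral $u\in\Lambda$ for
which $\Phi_u$ is algebraic over $\C(Y_U)$. Adjoining all such $u$ to $U$ gives
its \emph{closure}, which has the same value of $\rho$.
\item $U$ is cyclic if and only if the stabilizer of $Y_U$ in $\mathbb T_U$ is
finite. Indeed, a hyperplane of $U$ lowers $\rho$ exactly when the
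corresponding one-dimensional subtorus stabilizes $Y_U$.
\end{itemize}
The closure $U$ of a cyclic space $A$ is cyclic. For a subtorus that stabilizes
$Y_U$ has trivial image in $\mathbb T_A$, so its orbits lie in the fibers of the
generically finite map $Y_U\to Y_A$.

\subsection{Hessians in a Torus.}

Let $Y$ be an irreducible closed subvariety of a torus with rational character
space $U$ and Lie algebra $\mathfrak t=\operatorname{Hom}(U,\C)$. For a rational
subspace $U'\subseteq U$, let $Y_{U'}$ be the closure of the image of $Y$ in the
corresponding quotient torus. At a smooth point $y$, translation identifies the
tangent space with a subspace $T_y\subseteq\mathfrak t$. Its annihilator
$N_y\subseteq U_\C$ is the \emph{conormal space}. For $u\in N_y$, the local
function $\langle u,\log(\cdot)\rangle$ on $Y$ is critical at $y$, so it has a
Hessian $g_u$, which is a symmetric bilinear form on $T_y$.

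The pairs $(y,u)$ with $u\in N_y$ form a smooth irreducible variety $\N$. Let
$\gamma:\N\to U_\C$ be the projection. A point is \emph{very general} if it
avoids a suitable countable union of proper closed subsets. The next lemma is a
version for tori of classical facts on degenerate Gauss maps \cite{GH}.

\begin{lemma}\label{le:torus}
\begin{enumerate}[(a)]
\item The spaces $N_y$ span $U^\circ_\C$, where $U^\circ\subseteq U$ is the
annihilator of the Lie algebra of the stabilizer of $Y$. The variety
$Y_{U^\circ}$ has finite stabilizer, and
$\dim Y=\dim U/U^\circ+\dim Y_{U^\circ}$.
\item The kernel of $d\gamma$ at $(y,u)$ is isomorphic to $\ker g_u$. If
$\D\subseteq\N$ is irreducible and $\gamma|_\D$ is not generically finite, then
$\gamma(\D)\subseteq U'_\C$ for some proper rational subspace $U'\subset U$.
\item Suppose $Y$ has finite stabilizer, and let $U'\subseteq U$ be rational.
For general $(y,u)\in\N$, the form $g_u$ is nondegenerate on $T_y$ and on
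$T_y\cap U'^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A vector $a\in\mathfrak t$ lies in every $T_y$ if and only if $\exp(\C a)$
preserves $Y$. The rest follows by dividing by the identity component of the
stabilizer.

(b) Differentiating the condition $u|_{T_y}=0$ shows that the tangent vectors
of $\N$ are the pairs $(\xi,\dot u)$ with $\dot u|_{T_y}+g_u(\xi,\cdot)=0$. This
gives the first claim. If $u$ is conormal along a curve in $Y$, then the form
$\langle u,d\log y\rangle$ vanishes on that curve. Taking residues, we see that
$u$ annihilates the vector of orders of vanishing at each puncture of the curve.
These vectors are integral and not all zero. So a dense open subset of $\D$ maps
into the union of the countably many rational hyperplanes, and hence $\D$ maps
into one of them.

(c) By (a) and (b), $\gamma$ is generically finite. Its differential is
therefore generically injective, which proves the claim for $T_y$. Let $Z$ be a
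component of a very general fiber of $Y\to Y_{U'}$. It has finite stabilizer.
Otherwise one of the countably many one-dimensional subtori would have orbits
through a dense subset of $Y$ and inside $Y$, and would stabilize $Y$. At a
general $y\in Z$, the tangent space of $Z$ is $T_y\cap U'^\perp$ and its
conormal space is $N_y+U'_\C$. For $u\in N_y$ and $u'\in U'_\C$, the Hessian of
$u+u'$ on $Z$ is the restriction of $g_u$. Now apply the first claim to $Z$.
\end{proof}

Let $y$ be very general and let $U'\subseteq U$ be rational. The conormal space
of $Y_{U'}$ at the image of $y$ is $N_y\cap U'_\C$. Let $U'^\circ$ be the
subspace that (a) attaches to $Y_{U'}$; we call it the \emph{cyclic part} of
$U'$. Applying (a) and (c), we get the following.
\begin{equation}\label{eq:ker}
\parbox{0.84\textwidth}{We have $N_y\cap U'_\C=N_y\cap U'^\circ_\C$. For every
$u$ in this space, $\ker g_u$ contains $T_y\cap(U'^\circ)^\perp$. Equality holds
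for general $u$, and then $g_u$ has rank $\dim Y_{U'^\circ}$.}
\end{equation}

By (a), a space of statistics is cyclic exactly when it is spanned by its
conormal spaces. So sums of cyclic spaces are cyclic. For $|W|=4$ the variety
$Y_{\Lambda_W}$ is a line $z_1+z_2=1$ in a two-dimensional torus, up to signs,
and has finite stabilizer. It follows that every $\Lambda_\W$ is cyclic.

The next lemma reduces mixtures to single trees. It is an analogue of the
formula of Draisma, Rau and Yuen for the dimension of an amoeba \cite{DRY}.

\begin{lemma}\label{le:sum}
For every $A\subseteq\Lambda$ and $t\geq1$ there is a cyclic $A'\subseteq A$
with $\rho_t(A)=\dim A/A'+t\rho(A')$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{le:torus}(a) to the closure of $Y_A\cdots Y_A$. We get
$A'\subseteq A$ such that $\rho_t(A)=\dim A/A'+\rho_t(A')$ and the closure $Z$
of $Y_{A'}\cdots Y_{A'}$ has finite stabilizer. The stabilizer of $Y_{A'}$
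stabilizes $Z$, so $A'$ is cyclic.

Take general $y_1,\dots,y_t\in Y_{A'}$ and put $z=y_1\cdots y_t$. The sum map
$\sigma:\bigoplus_sT_{y_s}\to T_z$ is onto. A general $u\in N_z$ has
nondegenerate Hessian $g_u$, and is conormal to $Y_{A'}$ at each $y_s$, with
Hessian $g^{(s)}$ say. Since $\log z=\sum_s\log y_s$, we have
$\sigma^*g_u=\bigoplus_sg^{(s)}$. Hence $\ker\sigma=\bigoplus_s\ker g^{(s)}$.
But $\sigma$ is injective on each summand $T_{y_s}$, so $\ker\sigma=0$ and
$\dim Z=t\rho(A')$.
\end{proof}

\subsection{Boundary Divisors.}

Fix $U\subseteq\Lambda$ and write $\varphi=\varphi_U$. Let
$e_{ij}\in\mathfrak t$ be the functional $u\mapsto u_{ij}$. Then
\[
d\log\varphi=\sum_vH_v\,dx_v,\qquad\text{where }
H_v=\sum_{j\neq v}\frac{e_{vj}}{x_v-x_j}\in\mathfrak t .
\]
The equations $\sum_je_{vj}=0$ give
\begin{equation}\label{eq:sl2}
\sum_vH_v=\sum_vx_vH_v=\sum_vx_v^2H_v=0 .
\end{equation}
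A M\"obius transformation $\mu$ divides $H_v$ by $\mu'(x_v)$. So for any
bilinear form $b$, the expression $(x_v-x_j)^2\,b(H_v,H_j)$ is M\"obius
invariant.

The moduli space $\Mbar$ of stable curves is a smooth projective
compactification of $M_{0,n}$. Its boundary has simple normal crossings, with
one divisor $D_S$ for each split $S\,|\,S^c$ of the leaves into two parts of size
at least two \cite{Kn}. For each split we fix which part is called $S$. Near a
point that lies on $D_S$ and on no other boundary divisor, we can write
\begin{equation}\label{eq:chart}
x_v=qz_v\quad(v\in S).
\end{equation}
Here $q$ is a local equation of $D_S$, the $z_v$ are holomorphic and distinct,
and the $x_j$ with $j\notin S$ are holomorphic, distinct and nonzero. We
normalize two of the $z_v$ and two of the $x_j$ to be constant; the remaining
ones are coordinates on $D_S$. The function $\Phi_u$ has order
$\sum_{\{i,j\}\subseteq S}u_{ij}$ along $D_S$. So $\varphi$ extends over the
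generic point of $D_S$ if and only if the vector
$e_S=\sum_{\{i,j\}\subseteq S}e_{ij}$ is zero.

\section{Main Result.}

In Propositions \ref{pr:fiber}--\ref{pr:block}, the space $U$ is closed and
cyclic, $Y=Y_U$, and $y\in Y$ is very general. We write $T=T_y$ and $N=N_y$. Let
$F$ be an irreducible component of $\varphi^{-1}(y)$, and let $\Fbar$ be its
closure in $\Mbar$. At every point of $F$ the vectors $H_v$ span $T$.

We first show that $\Fbar$ avoids the zeros and poles of $\varphi$. This is an
elementary counterpart of Campana's theorem that fibrations of general type are
almost holomorphic \cite{Ca}.

\begin{proposition}\label{pr:fiber}
If $\Fbar$ meets $D_S$, then $e_S=0$. The variety $\Fbar$ is smooth and
transverse to the boundary strata, and $d\varphi$ maps the tangent space of a
stratum at any point of $\Fbar$ onto $T$.
\end{proposition}

\begin{proof}
Let $p\in\Fbar$, and let $\sigma$ be the set of $S$ with $p\in D_S$. In local
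coordinates $(q_S,w)$ centered at $p$ we have
$\varphi=\varphi_0\prod_{S\in\sigma}q_S^{e_S}$, where $\varphi_0$ is a
holomorphic map to the torus. Take an arc in $F$ that tends to $p$, with
$q_S=c_Ss^{k_S}+\cdots$, where $c_S\ne0$ and $k_S>0$. Since $\varphi=y$ along
the arc,
\[
\sum_{S\in\sigma}k_Se_S=0,\qquad y=\varphi_0(p)\prod_{S\in\sigma}c_S^{e_S}.
\]
Now follow the arc $q_S=c'_Ss^{k_S}$, $w=0$, with arbitrary $c'_S\in\C^*$.
Letting $s\to0$ gives $\varphi_0(p)\prod_S(c'_S)^{e_S}\in Y$. So $Y$ contains
the coset through $y$ of the subtorus generated by the $e_S$ with $S\in\sigma$.
If this subtorus is nontrivial, it does not stabilize $Y$, and the points $y$
with that property form a proper closed subset. Hence all these $e_S$ vanish.

Thus $\Fbar$ is a component of a general fiber of the extension of $\varphi$ to
the complement of the divisors with $e_S\neq0$. The other claims follow from
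generic smoothness, applied to this extension and to its restriction to each
stratum.
\end{proof}

Call $p\in\Fbar$ a \emph{simple boundary point} if it lies on exactly one
divisor $D_S$. In the chart \eqref{eq:chart}, the vectors $qH_v$ for $v\in S$
and $H_j$ for $j\notin S$ are holomorphic near $p$, and on $\Fbar$ they take
values in $T$. Define the two \emph{sides} at $p$ by
\[
T_p(S)=\operatorname{span}\{(qH_v)(p):v\in S\},\qquad
T_p(S^c)=\operatorname{span}\{H_j(p):j\notin S\}.
\]
A change of chart only rescales each of these vectors. They include the partial
derivatives of $\log\varphi$ along $D_S$, so the two sides together span $T$.
Let $\B$ be the space of symmetric bilinear forms on $T$ for which the two sides
are orthogonal at every simple boundary point of $\Fbar$.

\begin{proposition}\label{pr:hess}
The map $u\mapsto g_u$ is an isomorphism from $N$ onto $\B$. Its inverse sends
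$b$ to the vector with entries
\begin{equation}\label{eq:inv}
u_{vj}=(x_v-x_j)^2\,b(H_v,H_j),
\end{equation}
where the right side is constant on $F$.
\end{proposition}

\begin{proof}
Let $u\in N$. Computing $\partial^2\log\Phi_u/\partial x_v\partial x_j$ at a
point of $F$ gives
\begin{equation}\label{eq:hess}
g_u(H_v,H_j)=\frac{u_{vj}}{(x_v-x_j)^2}\qquad(v\neq j).
\end{equation}
So $u\mapsto g_u$ is injective. For $v\in S$ and $j\notin S$, multiplying
\eqref{eq:hess} by $q$ and letting $q\to0$ shows that $g_u\in\B$.

Conversely, let $b\in\B$ and define functions $u_{vj}$ on $F$ by
\eqref{eq:inv}. We claim that they are holomorphic at each simple boundary
point. This is clear if $v,j\notin S$. If $v,j\in S$, then
$u_{vj}=(z_v-z_j)^2\,b(qH_v,qH_j)$. If $v\in S$ and $j\notin S$, then
\[
u_{vj}=(x_v-x_j)^2\,\frac{b(qH_v,H_j)}{q}.
\]
The numerator vanishes on $\Fbar\cap D_S$ because $b\in\B$, and $q$ is a local
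coordinate on $\Fbar$ by transversality. This proves the claim. The other
boundary points have codimension at least two in the smooth projective variety
$\Fbar$. Therefore every $u_{vj}$ is constant.

By \eqref{eq:sl2}, we have $\sum_j(x_v-x_j)^2H_j=\sum_j(x_v-x_j)H_j=0$. Pairing
with $H_v$ under $b$ gives
\begin{equation}\label{eq:scat}
\sum_ju_{vj}=0,\qquad\sum_{j\neq v}\frac{u_{vj}}{x_v-x_j}=0\quad\text{on }F.
\end{equation}
So $u\in\Lambda_\C$, and the form $\sum_{i<j}u_{ij}\,d\log(x_i-x_j)$ vanishes on
$F$. Its residues then vanish, that is, $\sum_{\{i,j\}\subseteq S}u_{ij}=0$
whenever $D_S$ meets $\Fbar$. These are rational equations on $\Lambda_\C$. If
$u'$ is an integral solution, then $\Phi_{u'}$ has no zeros or poles on $\Fbar$,
so it is constant on $F$. As $y$ is very general, $\Phi_{u'}$ is algebraic over
$\C(Y)$, and so $u'\in U$ because $U$ is closed. Hence $u\in U_\C$.

The second equation in \eqref{eq:scat} now says that $u$ annihilates every
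$H_v$, so $u\in N$. By \eqref{eq:hess}, the forms $g_u$ and $b$ agree on
$(H_v,H_j)$ for $v\neq j$. Since $\sum_jH_j=0$, they also agree for $v=j$. Thus
$g_u=b$.
\end{proof}

From now on we identify $N$ with $\B$, and we fix a general $g\in\B$. By
Lemma~\ref{le:torus}(c), $g$ is nondegenerate on $T$ and on $T\cap U'^\perp$ for
every rational $U'\subseteq U$. So the two sides at $p$ are orthogonal
complements for $g$, and $T$ is their direct sum. Let $P_p$ be the projection
onto $T_p(S)$ along $T_p(S^c)$. Then $\B$ consists of the symmetric forms for
which every $P_p$ is self-adjoint.

Call a subspace of $T$ \emph{invariant} if it is preserved by every $P_p$.
Kernels of forms in $\B$ are invariant. So are sums, intersections and
$g$-orthogonal complements of invariant subspaces. If $T$ is a $g$-orthogonal
direct sum of invariant subspaces, then the form that equals $g$ on one summand
and has the other summands in its kernel lies in $\B$.

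\begin{proposition}\label{pr:body}
Let $\W$ be the family of bodies of $U$, and put $B=\Lambda_\W$ and
$K=T\cap B^\perp$. There is a decomposition into invariant subspaces
\[
T=K\oplus\bigoplus_{W\in\W}L_W,\qquad\dim L_W=|W|-3,
\]
which is orthogonal for every form in $\B$. The space $N\cap B_\C$ is
$\B_L=\bigoplus_W\operatorname{Sym}^2L_W^*$. The space $K$ contains no invariant
line.
\end{proposition}

\begin{proof}
Call a covector $\theta\in T^*$ \emph{one-sided} if it vanishes on one of the
two sides at each simple boundary point. The \emph{support} of $\theta$ is the
set $W_\theta$ of those $v$ for which $\theta(H_v)$ is not identically zero on
$F$. If $\theta\neq0$, then $|W_\theta|\geq4$ by \eqref{eq:sl2} and the
Vandermonde determinant.

Let $\theta\neq0$ be one-sided. Then $\theta^2\in\B$. By
Proposition~\ref{pr:hess}, the functions
$u_{vj}=(x_v-x_j)^2\theta(H_v)\theta(H_j)$ are constant on $F$. As $F$ is
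irreducible, they are nonzero for distinct $v,j\in W_\theta$. The ratio
$u_{ab}u_{cd}/(u_{ac}u_{bd})$ is the square of a cross-ratio of
$x_a,x_b,x_c,x_d$. So all cross-ratios of points of $W_\theta$ are constant on
$F$. Since $U$ is closed, we conclude that
\begin{equation}\label{eq:supp}
\Lambda_{W_\theta}\subseteq U .
\end{equation}

Now let $W$ be a body and put $K_W=T\cap\Lambda_W^\perp$. This space has
codimension $\rho(\Lambda_W)=|W|-3$ in $T$, and $H_v\in K_W$ exactly when
$v\notin W$. By \eqref{eq:sl2}, the covectors with support in $W$ form a space of
dimension at most $|W|-3$. Hence they are precisely the covectors that vanish on
$K_W$.

Consider a simple boundary point $p\in D_S$. Since $e_S=0$, one part of the
split contains at most one element of $W$. Indeed, if $a,b\in W\cap S$ and
$c,d\in W\setminus S$, then $e_S$ takes the value $1$ on
$d_{ab}+d_{cd}-d_{ac}-d_{bd}\in U$. Call the side of that part \emph{minor} for
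$W$, and the other side \emph{major}. The minor side lies in $K_W$. To see this,
take $u\in\Lambda_W$. If the minor part is $S$, then for $v\in S$
\[
\langle u,(qH_v)(p)\rangle=\sum_{i\in S\setminus v}\frac{u_{vi}}{z_v-z_i}=0,
\]
because every term is zero. If the minor part is $S^c$, then for $j\notin S$ we
have $\langle u,H_j(p)\rangle=x_j^{-1}\sum_{i}u_{ji}=0$.

We claim that $K_W$ equals the sum $K'$ of all the minor sides. Let $\theta$ be
a general covector that vanishes on $K'$. It is one-sided. Its support contains
$W$, since $H_v\notin K_W\supseteq K'$ for $v\in W$. By \eqref{eq:supp} and the
maximality of $W$, the support equals $W$. So $\theta$ vanishes on $K_W$, and
the claim follows.

Let $L_W$ be the intersection of all the major sides (or $T$, if there are no
boundary points). By the claim, $L_W$ is the $g$-orthogonal complement of $K_W$,
and it is orthogonal to $K_W$ for every form in $\B$. As $g$ is nondegenerate on
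$K_W$, we have $T=K_W\oplus L_W$. Both summands are invariant.

If $W'$ is another body, then $K_{W'}\neq K_W$. So there is a point $p$ at which
the major side for $W'$ is the minor side for $W$, and this gives
$L_{W'}\subseteq K_W$. Hence the $L_W$ are mutually orthogonal. Each is
nondegenerate for $g$, and the orthogonal complement of their sum is
$\bigcap_WK_W=K$. This is the required decomposition.

Since $L_W$ lies in one side at every $p$, each symmetric form on $L_W$,
extended by zero on $K_W$, lies in $\B$. By \eqref{eq:inv}, the corresponding
vector $u$ is supported on $W$. Conversely, the Hessian of a vector in
$N\cap B_\C$ has $K$ in its kernel. So $N\cap B_\C=\B_L$.

Finally, suppose that $\xi\in K$ spans an invariant line. Then $\xi$ lies in one
side at every $p$, so $\theta=g(\xi,\cdot)$ is one-sided. By \eqref{eq:supp}, its
support lies in some body $W$. Therefore $\theta$ vanishes on $K_W\supseteq K$.
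This contradicts the nondegeneracy of $g$ on $K$.
\end{proof}

\begin{proposition}\label{pr:block}
There are a decomposition $K=K_1\oplus\dots\oplus K_\nu$ with $\dim K_j\geq2$
and forms $b_j\in\B$ such that
\[
\B=\B_L\oplus\C b_1\oplus\dots\oplus\C b_\nu .
\]
The form $b_j$ is nondegenerate on $K_j$, and its kernel is the sum of the other
$K_i$ and all the $L_W$. For each $j$ there is a rational subspace
$U_j\subset U$ such that $N\cap(U_j)_\C$ is the hyperplane on which the
coefficient of $b_j$ vanishes.
\end{proposition}

\begin{proof}
If $K=0$ we take $\nu=0$. Otherwise, let $\Delta\subset N$ be the set of $u$ for
which $g_u$ is degenerate on $K$. It is a hypersurface, defined by a nonzero
determinant. For $u\in\Delta$, the space $K\cap\ker g_u$ is nonzero and
invariant. By Proposition~\ref{pr:body}, it has dimension at least two.

As $y$ varies in a suitable open subset of $Y$, the sets $\Delta$ form a
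hypersurface in $\N$, all of whose components dominate $Y$. Let $\D$ be one of
these components. We have just shown that $\dim\ker g_u\geq2$ on a dense subset
of $\D$, and so this holds on all of $\D$. By Lemma~\ref{le:torus}(b), the
kernel of $d\gamma$ has dimension at least two along $\D$. Since $\D$ has
codimension one, this kernel meets the tangent space of $\D$ nontrivially at
every smooth point. So $\gamma|_\D$ is not generically finite, and
$\gamma(\D)\subseteq U'_\C$ for a proper rational subspace $U'$. As $U$ is
cyclic, $N\not\subseteq U'_\C$. The fiber of $\D$ over $y$ is a hypersurface in
$N$, so it must be the hyperplane $N\cap U'_\C$.

Thus $\Delta$ is a union of distinct hyperplanes $\Pi_j=N\cap(U_j)_\C$, where
$1\leq j\leq\nu$ and each $U_j$ is rational. By \eqref{eq:ker} we may take $U_j$
to be cyclic. The set $\Delta$ is stable under translation by $\B_L$, so
$\Pi_j\supseteq N\cap B_\C$. Since $y$ is very general and $B$ is spanned by its
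conormal spaces, this gives $U_j\supseteq B$.

Put $K_j=T\cap U_j^\perp\subseteq K$. By \eqref{eq:ker}, $K_j$ lies in the
kernel of every form in $\Pi_j$, and it is the kernel of a general one. So $K_j$
is invariant and has dimension at least two. For $i\neq j$ we have
$\Pi_i+\Pi_j=\B$, so $K_i$ and $K_j$ are orthogonal for every form in $\B$. The
form $g$ is nondegenerate on each $K_j$. Therefore
\[
K=K_0\oplus K_1\oplus\dots\oplus K_\nu,
\]
where $K_0$ is the $g$-orthogonal complement in $K$ of the other summands, and
is invariant.

For $j\geq1$, let $b_j\in\B$ be the form that equals $g$ on $K_j$ and has all
the other summands of $T$ in its kernel. The form $b_1+\dots+b_\nu$ is nonzero
on each $K_j$ with $j\geq1$, so it lies in no $\Pi_j$. It is therefore
nondegenerate on $K$, and this forces $K_0=0$.

Since $\B=\Pi_j\oplus\C g$, every form in $\B$ restricts to a multiple of $g$ on
$K_j$, and that multiple vanishes exactly on $\Pi_j$. This gives the stated
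decomposition of $\B$.
\end{proof}

We can now prove the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{th:str}]
The dimension of a space of statistics is the sum of its value of $\rho$ and the
dimension of its conormal space. By Proposition~\ref{pr:body},
\[
\rho(B)=\dim T/K=\sum_W(|W|-3),\qquad
\dim B=\rho(B)+\sum_W\binom{|W|-2}{2}=\sum_W\dim\Lambda_W .
\]
So the sum of the $\Lambda_W$ is direct.

Put $m_j=\dim K_j\geq2$. By Proposition~\ref{pr:block},
\[
\rho(U)=\rho(B)+\sum_jm_j,\qquad \dim U=\dim B+\sum_j(m_j+1).
\]
Let $C_j$ be the cyclic part of $U\cap\bigcap_{i\neq j}U_i$. It contains $B$,
and its conormal space is $\B_L\oplus\C b_j$. A general form in this space has
rank $\rho(B)+m_j$. By \eqref{eq:ker}, this number is $\rho(C_j)$, and hence
$\dim C_j=\dim B+m_j+1$.

The complexification of $B+\sum_jC_j$ contains $N$. Since $y$ is very general
and $U$ is cyclic, $B+\sum_jC_j=U$. The sum of the $C_j/B$ is direct by the
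dimension count.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:mix} and \ref{th:one}]
For every subspace $U\subseteq\Lambda$ we have
\begin{equation}\label{eq:upper}
\rho_t(A)\leq\dim A-\dim(A\cap U)+t\rho(U).
\end{equation}
Taking $U=\Lambda_\W$ gives $\rho_t(A)\leq\beta_t(A)$.

Now take $A'$ as in Lemma~\ref{le:sum}, and let $U$ be its closure. Then $U$ is
closed and cyclic, and $\rho(U)=\rho(A')$. Since $A'\subseteq A\cap U$, equality
holds in \eqref{eq:upper} for this $U$. With $t=1$ and Theorem~\ref{th:str},
this proves the formula in Theorem~\ref{th:one}.

Let $B$ and $m_j$ be given by Theorem~\ref{th:str} for $U$. Then
\[
\rho_t(A)=\dim A/A'+t\rho(B)+t\sum_jm_j .
\]
Since $m_j\geq2$, we also have
\[
\dim A'-\dim(A'\cap B)\leq\dim U/B=\sum_j(m_j+1)\leq\frac32\sum_jm_j .
\]
Using the bodies of $U$ in the definition of $\beta_t$, we get
\[
\beta_t(A)\leq\dim A/A'+t\rho(B)+\frac32\sum_jm_j .
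\]
The right side is at most $\rho_t(A)$ if $t\geq2$, and at most $\frac32\rho(A)$
if $t=1$. This proves Theorem~\ref{th:mix} and the inequalities of
Theorem~\ref{th:one}. The last sentence of Theorem~\ref{th:one} is proved in
Example~\ref{ex:res}.
\end{proof}

\begin{corollary}
Fix $t\geq2$. Deciding whether given statistics can take arbitrary values on
mixtures of $t$ trees is in $\mathrm{NP}\cap\mathrm{coNP}$. Moreover, $\rho_t(A)$
and a minimizing family $\W$ can be computed without error in expected
polynomial time.
\end{corollary}

\begin{proof}
For $t$ configurations $x^1,\dots,x^t$, the rank of the linear map
$u\mapsto(\langle u,H_v(x^s)\rangle)_{v,s}$ on $A$ is a lower bound for
$\rho_t(A)$, with equality for general configurations. Any family $\W$ gives an
upper bound. By the proof above, some family with at most $n-3$ members is
optimal.

The kernels of these linear maps at general tuples span the space $A'$ of
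Lemma~\ref{le:sum}, and $\dim A$ tuples suffice. A quadruple lies in a body of
the closure of $A'$ if and only if its cross-ratio does not raise the Jacobian
rank of $A'$ at a general configuration. Two bodies share at most two leaves:
three shared points would make all cross-ratios of their union algebraic over
those of the two bodies. So the body containing a quadruple $\{a,b,c,d\}$
consists of $a,b,c$ and all $v$ for which $\{a,b,c,v\}$ passes this test.

All the genericity conditions are nonvanishing conditions of polynomial degree.
By the Schwartz--Zippel lemma, they hold with probability at least $\frac12$ for
random integers of polynomial length. We repeat the computation until the two
bounds agree.
\end{proof}

\begin{example}
Overlapping sets are needed in Theorem~\ref{th:mix}. Let $t=2$, and let $W$ and
$W'$ be sets of five leaves with $W\cap W'=\{1,2\}$. Let $A$ be spanned by the
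$18$ distances inside $W$ or inside $W'$ other than $d_{12}$. No single set of
leaves violates the inequality of the theorem. However,
$\dim(A\cap(\Lambda_W+\Lambda_{W'}))=9>2(2+2)$, so these distances cannot be
prescribed freely.
\end{example}

\begin{example}\label{ex:res}
Blocks arise from the isoresidual maps studied in \cite{GT,CGPT}. Let $k,l\geq1$
and $p=k+l+2$, and take the leaves $1,\dots,p,o,o'$. Put
\[
\ell_i=k\,d_{io}+l\,d_{io'}-\sum_{j\leq p}d_{ij},\qquad
C=\Big\{\sum_{i\le p}c_i\ell_i:\ \sum_i c_i=0\Big\}\subseteq\Lambda .
\]
Then $\dim C=p-1=n-3$. The monomial attached to $\ell_i$ is, up to sign, the
residue at $x_i$ of
\[
\frac{(z-x_o)^k(z-x_{o'})^l}{(z-x_1)\cdots(z-x_p)}\,dz .
\]
The residues $r_i$ sum to zero, so $\rho(C)\leq p-2$. In terms of trees, the
maximum of $\ell_1,\dots,\ell_p$ is attained at least twice for every tree
metric. We show that $C$ is closed and cyclic, with $\rho(C)=p-2$ and no bodies.

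We first recall that a general vector of $h\geq3$ residues with sum zero is
realized by a form $dz/P(z)$ with $P$ monic of degree $h$, that is, by a form
with $h$ simple poles and a single zero. Indeed, suppose that moving the poles
$z_i$ with velocities $\xi_i$ fixes the residues. The variation of $1/P$ is
$O(z^{-h-1})$, and it is the derivative of $-\sum_ir_i\xi_i/(z-z_i)$. This
function is therefore $O(z^{-h})$, so it is a constant multiple of $1/P$. Hence
all $\xi_i$ are equal, and the residue map has rank $h-1$.

On $D_{\{o,o'\}}$ our form becomes a form with a single zero. Now let
$S=I\cup\{o\}$, where $I\subset\{1,\dots,p\}$ and $|I|=k+1$. On $D_S$ the form
becomes a pair of forms on the two components, each with a single zero and with
opposite residues at the node. So each of these divisors dominates the
hyperplane $\sum r_i=0$ of $\mathbb P^{p-1}$. It follows that $\rho(C)=p-2$.
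Also $C$ is cyclic, because this hyperplane has finite stabilizer.

Suppose that $\Phi_u$ is algebraic over $\C(Y_C)$. Then it has order zero along
all these divisors. So $u_{oo'}=0$, and for every $I$ as above
\[
\sum_{\{i,j\}\subseteq I}\Big(u_{ij}+\frac{u_{io}+u_{jo}}{k}\Big)=0 .
\]
Since $2\leq k+1\leq p-2$, the inclusion matrix of pairs in $(k+1)$-subsets has
rank $\binom p2$ \cite{Go}. Hence $u_{ij}=-(c_i+c_j)$, where $c_i=u_{io}/k$. The
row sums then give $\sum c_i=0$ and $u_{io'}=lc_i$. So $u\in C$, and $C$ is
closed. These formulas also show that no nonzero vector of $C$ is supported on
four leaves. Thus $C$ has no bodies, and it is a single block with $m_1=p-2$.

Finally, $\beta_1(C)=p-1$. Otherwise some nonempty $\W$ satisfies
$\dim(C\cap\Lambda_\W)>\rho(\Lambda_\W)$. Every proper subspace $C'$ of $C$ has
$\rho(C')=\dim C'$, so $C\subseteq\Lambda_\W$ and $\rho(\Lambda_\W)\leq\rho(C)$.
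As $C$ is closed, this gives $\Lambda_\W\subseteq C$, which is impossible. For
$k=l=1$ we obtain an example on six leaves with $\rho(C)=2$ and $\beta_1(C)=3$.
\end{example}

Theorem~\ref{th:mix} answers Question~\ref{q:main} for all $t\geq2$. For one tree
our answer is structural. We have not classified the blocks, so
Theorem~\ref{th:one} does not yet give an upper bound that can be checked in
polynomial time. We do not know whether every block comes, as in
Example~\ref{ex:res}, from a linear relation among monomials in cross-ratios.
Unweighted $m$-dissimilarities with $m\geq4$ are not linear in the distances, and
are not covered by our results.

\end{document}
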